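\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\vfc}{vertically $4$-connected}
\newcommand{\ifc}{internally $4$-connected}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[A Splitter Theorem for Vertical $4$-connectivity]{A Splitter Theorem for Vertically $4$-connected Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid of rank at least four is \vfc\ when no partition of its ground set into two non-spanning sets is $3$-separating. For cycle matroids, this is the usual $4$-connectivity of graphs. Let $M$ be a \vfc\ binary matroid and let $N$ be a simple \vfc\ proper minor of $M$. We prove that one can delete one element of $M$, or contract one or two elements, keeping both vertical $4$-connectivity and an $N$-minor. There are no exceptional matroids, and two contractions are sometimes needed. A splitter theorem for $4$-connected graphs follows. We also show that, over every finite field other than $GF(2)$, no bounded number of contractions suffices.
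\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

By Seymour's Splitter Theorem~\cite{seymour}, found for graphs by Negami~\cite{negami} as well, a $3$-connected matroid can be taken down to any of its $3$-connected minors through $3$-connected matroids, losing at most two elements at each step. It is natural to ask for such a theorem for $4$-connected graphs and for the matroids that generalize them. In this paper, we prove one for binary matroids, and we show that there is none over any other finite field.

Our terminology is that of \cite{oxley}. A {\it violator} of a matroid $M$ is a partition $(X,Y)$ of $E(M)$ into non-spanning sets with $r(X)+r(Y)-r(M)\le 2$. We call $M$ {\it \vfc} if $r(M)\ge 4$ and $M$ has no violator. A connected graph is $4$-connected precisely when its cycle matroid is \vfc\ \cite[Section~8.6]{oxley}.

We first review what is known. For graphs, Fontet~\cite{fontet} and Martinov~\cite{martinov} proved the following.

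\begin{theorem}
\label{fm}
If $G$ is a $4$-connected simple graph and $G/e$ is $4$-connected for no edge $e$, then $G$ is the square of a cycle or the line graph of a cubic graph.
\end{theorem}

This leads to a chain theorem, which has been strengthened by Ding and Qin~\cite{dingqin,qinding}. These results do not retain an arbitrary prescribed minor. For matroids in general, even a bounded chain theorem is ruled out by examples of Rajan that are reported in \cite{osw}.

The theorems that do retain a minor concern weaker kinds of connectivity. Johnson and Thomas~\cite{johtho} treated \ifc\ graphs. Geelen and Zhou~\cite{geezho} passed between \ifc\ binary matroids in steps of at most two elements, but their intermediate matroids may have $3$-separating sets with five elements; see also Zhou~\cite{zhou}. A series of papers by Chun, Mayhew, and Oxley, ending with \cite{cmoIX}, gives a splitter theorem that stays within the \ifc\ binary matroids. That theorem has to allow moves of unbounded size, such as trimming a ring of bowties. A simple \vfc\ binary matroid is \ifc, so these matroid results apply to it. However, the minors that they produce may have triads, and then vertical $4$-connectivity is lost. To our knowledge, no splitter theorem that preserves vertical $4$-connectivity has been proved before, even for graphs.

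Our main result shows that neither unbounded moves nor exceptions are needed.

\begin{theorem}
\label{main}
Let $M$ and $N$ be \vfc\ binary matroids, where $N$ is a simple proper minor of $M$. Then one of the following holds.
\begin{itemize}
\item[(i)] For some element $e$, the matroid $M\ba e$ is \vfc\ with an $N$-minor; or
\item[(ii)] for some non-loop element $e$, the matroid $M/e$ is \vfc\ with an $N$-minor; or
\item[(iii)] for some independent pair $\{e,f\}$, the matroid $M/e,f$ is \vfc\ with an $N$-minor, and $M$ has rank-$4$ cocircuits $D_e$ and $D_f$ with $e\in D_e\cap(\cl(D_f)-D_f)$ and $f\in D_f\cap(\cl(D_e)-D_e)$.
\end{itemize}
Moreover, if $r(N)<r(M)$, then (ii) or (iii) holds.
\end{theorem}

Outcome (iii) cannot be dropped. For $m\ge 3$, the square of a $(2m+2)$-cycle has the square of a $2m$-cycle as a minor. It is $4$-regular with every edge in a triangle, so deleting or contracting one edge leaves a vertex with only three neighbours.

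The restriction to binary matroids cannot be dropped either.

\begin{theorem}
\label{fields}
Let $q$ be a prime power exceeding two and let $m\ge 4$. There is a \vfc\ $GF(q)$-representable matroid $M$ of rank $2m$ with a $PG(m-1,q)$-minor such that every \vfc\ minor of $M$ with a $PG(m-1,q)$-minor has rank $m$ or $2m$.
\end{theorem}

The idea behind Theorem~\ref{main} comes from the work of Chun and Oxley~\cite{coVII} on strings of bowties. When a small cocircuit meets a triangle, one contraction can be traded for another without losing the $N$-minor. They repeat this switch along a whole string \cite[Lemma~3.6]{coVII}. We work upwards from $N$ instead. We use Tutte's Linking Theorem to raise the rank of a small cocircuit, and a switch to remove any new small cocircuit that this creates. Theorem~\ref{fields} comes from a ring of triangles in which no switch is available.

Sections~\ref{prelim}--\ref{linking} contain preliminaries, results on cocircuits of small rank, and the linking lemma. Section~\ref{out} outlines the proof of Theorem~\ref{main} and reduces it to three configurations, which are eliminated in Sections~\ref{confA}--\ref{confC}. Section~\ref{pomt} finishes that proof and derives the next two corollaries. Theorem~\ref{fields} is proved in Section~\ref{other}.

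\begin{corollary}
\label{graphs}
Let $G$ and $H$ be $4$-connected simple graphs, where $H$ is a proper minor of $G$. Then a $4$-connected graph with an $H$-minor can be obtained from $G$ by
\begin{itemize}
\item[(i)] deleting or contracting one edge; or
\item[(ii)] contracting a triangle that has at least two vertices of degree four; or
\item[(iii)] contracting disjoint edges $uv$ and $wx$, where $u$ and $w$ have degree four, and $uw$, $ux$, and $vw$ are edges.
\end{itemize}
\end{corollary}

The steps remain bounded if all of the matroids are required to be simple. We have not tried to optimize the constant here.

\begin{corollary}
\label{simple}
In Theorem~\ref{main}, suppose that $M$ is simple. Then $M$ has a simple \vfc\ minor $M'$ with an $N$-minor such that $1\le |E(M)-E(M')|\le 21$.
\end{corollary}

\section{Preliminaries}
\label{prelim}

This section fixes our conventions. For a matroid $J$ on $E$, let $\lambda_J(X)=r(X)+r(E-X)-r(J)$. This function is submodular and does not increase on taking minors. It is convenient to keep contracted elements as loops, so that every contraction of $J$ has ground set $E$. Loops affect neither vertical connectivity nor the presence of a simple minor. A cocircuit is {\it short} if its rank is at most three.

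\begin{lemma}
\label{basic}
Let $J$ be a matroid.
\begin{itemize}
\item[(i)] If $J$ is \vfc, then it has no short cocircuit.
\item[(ii)] If $J$ has a \vfc\ spanning restriction, then $J$ is \vfc.
\item[(iii)] Let $(X,Y)$ be a violator of $J$. If $J/C$ is \vfc, then $X$ or $Y$ spans $J/C$. If $r(X)=r(J)-1$, then $Y$ contains a short cocircuit.
\end{itemize}
\end{lemma}

\begin{proof}
When $r(J)\ge 4$, a short cocircuit and its complement form a violator. A violator of $J$ induces one in each spanning restriction, and it induces one in $J/C$ unless a side spans $J/C$. Finally, $Y$ contains a cocircuit since $X$ is non-spanning, and $r(Y)\le 3$ if $r(X)=r(J)-1$.
\end{proof}

For disjoint sets $A$ and $B$, let $\kappa_J(A,B)$ be the minimum of $\lambda_J(Y)$ over all $Y$ with $B\subseteq Y\subseteq E-A$. The next result is Tutte's Linking Theorem~\cite{tutte}; see \cite[Section~8.5]{oxley}.

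\begin{theorem}
\label{tlt}
There is a subset $I$ of $E-(A\cup B)$ such that, in $J/I$, we have $r(A)+r(B)-r(A\cup B)=\kappa_J(A,B)$.
\end{theorem}

Until Section~\ref{other}, all matroids are binary and are viewed as families of vectors over $GF(2)$. We write $\spn{X}$ for the linear span of $X$. A {\it point} of $J$ is a non-zero vector that represents at least one element. We use a point as a name for the set of elements that it represents, and we describe cocircuits by listing their points. A {\it triangle} consists of three points with sum zero. A {\it triad} is a cocircuit with exactly three points, and a {\it quad} is a cocircuit with exactly four points whose sum is zero.

A {\it cocycle} is the set of elements on which some linear functional is non-zero; equivalently, it is a disjoint union of cocircuits. Cocycles are closed under symmetric difference. By {\it orthogonality}, we mean the following two facts. A cocycle contains an even number of points from each set of points with sum zero; and a cocycle that contains a point of $\spn{X}$ meets $X$. In particular, a cocircuit of rank two has two points, and a cocircuit of rank three is a triad or a quad.

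We shall often use the following {\it projection rule}. If $d$ is a point of a cocircuit $D$ of $J$, then $J/d$ is represented in $\spn{E-D}$ by keeping each vector outside $D$ and replacing each vector $x$ of $D$ by $x+d$.

\section{Some results for short cocircuits}
\label{short}

We begin by describing how a single-element coextension can fail to be \vfc.

\begin{lemma}
\label{coext}
Let $c$ be a point of $J$ such that $J/c$ is \vfc.
\begin{itemize}
\item[(i)] Every short cocircuit of $J$ contains $c$.
\item[(ii)] If $J$ has no short cocircuit, then $J$ is \vfc.
\item[(iii)] If $D$ and $D'$ are distinct short cocircuits of $J$, then $\spn{D}\cap\spn{D'}=\spn{c}$.
\end{itemize}
\end{lemma}

\begin{proof}
A short cocircuit avoiding $c$ would be a short cocircuit of $J/c$, so (i) holds. Part (ii) follows from Lemma~\ref{basic}(iii). For (iii), note that $D\btu D'$ is a non-empty cocycle of $J/c$, so it has rank at least four there. Hence $r_J(D\cup D')\ge 5$, and the two spans meet in dimension at most one.
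\end{proof}

The next lemma is the form of the switch from \cite{coVII} that we need.

\begin{lemma}
\label{switch}
Let $\{c,d,d'\}$ be a triangle of $J$, and let $D$ be a short cocircuit containing $c$, $d$, and a point $f$ outside this triangle. Represent $J/c$ and $J/f$ in $\spn{E-D}$. Let $P$ consist of $c+f$ and the points of $J$ outside $D$.
\begin{itemize}
\item[(i)] If $D$ is a triad, then $J/c$ and $J/f$ have point sets $P$ and $P\cup\{d+f\}$, respectively.
\item[(ii)] If $D$ is a quad, then its fourth point is $d'+f$, which is parallel to $d'$ in $J/f$. Both $J/c$ and $J/f$ have point set $P\cup\{d+f\}$.
\end{itemize}
In each case, every point of $J/c$ is a point of $J/f$.
\end{lemma}

\begin{proof}
Apply the projection rule, noting that $c+d=d'\in P$.
\end{proof}

Now we consider a cocircuit that becomes short after one contraction.

\begin{lemma}
\label{triad}
Let $D$ be a rank-$4$ cocircuit of $J$, and let $c$ be a point of $\cl(D)-D$. Let $\Phi=E-\cl(D)$, and suppose that $\Phi$ spans $E-D$.
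\begin{itemize}
\item[(i)] Every short cocircuit containing $c$ is a triad $\{c,d,f\}$ with $d\in D$ and $f\in\Phi$.
\item[(ii)] Suppose that $J/c$ has distinct points $d_1$ and $d_2$ in $D$ such that $J/c,d_1$ and $J/c,d_2$ are \vfc. Then $J$ is \vfc\ or has such a triad.
\end{itemize}
\end{lemma}

\begin{proof}
By orthogonality, a cocircuit containing $c$ contains points $d$ of $D$ and $f$ of $\Phi$. These three points are independent. If $c+d+f$ were a point, then it would be in $D$ by orthogonality, although it is not in $\spn{D}$. Thus (i) holds.

For (ii), every short cocircuit of $J/c$ contains both $d_1$ and $d_2$. Hence, by Lemma~\ref{coext}(iii), $D$ is the only one. Let $(X,Y)$ be a violator of $J$, where $X$ spans $J/c,d_1$. Suppose that $r(X)=r(J)-2$. Then $c\in Y$ and $r(Y)\le 4$. In $J/c$, the set $X$ is non-spanning and $Y$ has rank at most three, so $Y$ contains a short cocircuit, which must be $D$. Therefore $Y\subseteq\cl_J(D)$, so $X$ contains $\Phi$, which has rank $r(J)-1$; a contradiction. Thus $r(X)=r(J)-1$, and $J$ has a short cocircuit. This cocircuit is not $D$, so it is not a cocircuit of $J/c$. Hence it contains $c$, and (i) applies.
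\end{proof}

\section{A linking lemma}
\label{linking}

In this section, we raise the order of a separation in a contraction of $M$ by one. One side of the separation is kept, while the other may be rearranged. The uncrossing in the proof is a standard device; compare the nested separations in \cite{huyzwa}.

\begin{lemma}
\label{link}
Let $J$ be a contraction of a \vfc\ binary matroid $M$. Let $A$ be a non-empty union of cocircuits of $J$, let $F=\cl_J(A)$, and let $\Phi=E-F$. Suppose that $\Phi$ is non-empty and spans $E-A$ in $J$, and that $\lambda_J(\Phi)\le 2$. Then $M$ has a contraction $J^+$ of rank $r(J)+1$, with a non-loop element $c$ in $F-A$, such that the following hold.
\begin{itemize}
\item[(i)] In $J^+$, the set $\Phi$ spans $E-A$, and $\cl(A)=F$.
\item[(ii)] The matroids $J$ and $J^+/c$ have representations that agree on $\Phi$ and that give the same subspaces $\spn{A}\cap\spn{\Phi}$ and $\spn{F-A}$ of $\spn{\Phi}$.
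\item[(iii)] If $F-A$ consists of loops of $J$, then $J^+/c=J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\lambda_J(\Phi)+1$, and let $K$ be the set of loops of $J$. Then $J=M/K$ and $K\subseteq F-A$. If $\Phi\subseteq Y\subseteq E-A$, then $Y$ avoids a cocircuit of $M$, and $E-Y$ lies in the proper flat $F$ of $M$. Hence $\kappa_M(A,\Phi)\ge 3\ge s$. Take a maximal subset $C$ of $K$ with $\kappa_{M/C}(A,\Phi)\ge s$. Let $M'=M/C$ and $Z=K-C$. Then $Z$ is non-empty and contains no loop of $M'$. We first show the following.

\begin{sublemma}
\label{guts}
In $M'$, we have $\lambda(\Phi)=s$, and some element $c$ of $Z$ is in $\cl(\Phi)$.
\end{sublemma}

We work in $M'$. Take $z$ in $Z$. By the maximality of $C$, there is a set $Y$ with $\Phi\subseteq Y\subseteq E-A-z$ and $\lambda_{M'/z}(Y)\le s-1$; that is,
\[r(Y\cup z)+r(E-Y)-r(M')\le s.\]
Both $\lambda(Y)$ and $\lambda(Y\cup z)$ are at least $s$. Hence both equal $s$, and $z\in\cl(Y)\cap\cl(E-Y-z)$. Call such a pair $(z,Y)$ a {\it witness}, and choose a witness $(c,Y)$ with $|Y|$ as small as possible.

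Suppose that $z\in Y\cap Z$, and let $(z,Y')$ be a witness. By submodularity, $\lambda(Y\cap Y')=\lambda(Y\cap(Y'\cup z))=s$. Since $z\in\cl(E-(Y\cap Y')-z)$, it follows that $z\in\cl(Y\cap Y')$. Thus $(z,Y\cap Y')$ is a smaller witness; a contradiction. Hence $E-Y$ contains $A\cup Z$, which spans $F$, so $r(E-Y)=r(F)$. As $\lambda(\Phi)\ge s=\lambda(Y)$, we get $r(\Phi)=r(Y)$. Therefore \ref{guts} holds.

Since $F$ has the same codimension in $M'$ as in $J$, it follows from \ref{guts} that $r_{M'}(\Phi)=r_J(\Phi)+1$. Let $I$ be the subset of $F-A$ given by Theorem~\ref{tlt} for $M'$, $A$, and $\Phi$. We may take $I$ to be independent. Contracting $I$ lowers the dimension $s$ of $\spn{F}\cap\spn{\Phi}$ by the dimension of $\spn{I}\cap\spn{\Phi}$. But $\spn{A}\cap\spn{\Phi}$ has dimension $s$ in $M'/I$. Hence $I$ is independent in $M'/\Phi$, and, in $M'/I$,
\begin{equation}
\label{eq}
\spn{F}\cap\spn{\Phi}\subseteq\spn{A}.
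\end{equation}
Extend $I$ to a basis of $F-A$ in $M'/\Phi$, again called $I$. The extra contractions map $\spn{F}\cap\spn{\Phi}$ onto the corresponding intersection in the quotient, so \eqref{eq} still holds.

Let $J^+=M'/I$. In $J^+$, the set $\Phi$ spans $F-A$, so (i) follows from \eqref{eq}. As $c\in\cl_{M'}(\Phi)$, the element $c$ is not a loop of $J^+$. Moreover,
\[|I|=r_{M'}(E-A)-r_{M'}(\Phi)=r_J(\Phi)+r_{M'}(Z)-r_{M'}(\Phi)=r_{M'}(Z)-1,\]
so $r(J^+)=r(J)+1$.

Now work in $M'/c$, and let $W=\spn{\Phi}$. By the ranks just found, both $\spn{Z}$ and $\spn{I}$ are complements of $W$ in $\spn{E-A}$. The quotients by these two subspaces represent $J$ and $J^+/c$, and $W$ embeds in each. Let $U$ be $\spn{F}$ or $\spn{F-A}$. Since $U$ contains both complements, its image in either quotient meets $W$ in $U\cap W$. In both quotients, $A$ spans $F$, and the image of $F-A$ lies in $W$. Thus (ii) holds. Finally, if $F-A=K$, then $I\cup c$ is a basis of $Z$ in $M'$, so (iii) holds.
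\end{proof}

\section{An outline of the proof of the main theorem}
\label{out}

From here to the end of Section~\ref{confC}, we fix \vfc\ binary matroids $M$ and $N$, where $N$ is a simple minor of $M$ and $n=r(N)<r(M)$. Let $\cM_i$ be the set of contractions of $M$ that have rank $n+i$ and have an $N$-minor. Each member of $\cM_0$ has an $N$-restriction and so is \vfc. We shall derive a contradiction from the following, which is assumed throughout these sections.

\begin{hypothesis}
No member of $\cM_1\cup\cM_2$ is \vfc.
\end{hypothesis}

If $J\in\cM_1$, then $J/c\in\cM_0$ for some point $c$. By Lemma~\ref{coext}, $J$ has a short cocircuit, and every short cocircuit contains every such point $c$. We use this without further reference.

A {\it flaw} is a pair $(J,D)$, where $J\in\cM_1$ and $D$ is a cocircuit of $J$ of rank two or three. Its {\it rank} is $r(D)$, and its {\it guts} is the subspace $L=\spn{D}\cap\spn{E-D}$. The non-zero vectors of $L$ are the pairwise sums of the points in any basis of $D$. A flaw is {\it slack} if, for some non-zero vector $p$ of $L$, the points outside $D$ together with $p$ contain a copy of $N$. In that case, if $p=d_1+d_2$ with $d_1,d_2\in D$, then both $J/d_1$ and $J/d_2$ are in $\cM_0$.

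The proof deals with three configurations.
\begin{itemize}
\item[(A)] A slack flaw.
\item[(B)] A member $J$ of $\cM_2$ with a rank-$4$ cocircuit $D$ containing distinct points $d_0$, $d$, and $d'$, where $c=d+d'$ is a point that is spanned by $E-\cl(D)$, and $J/c,d_0\in\cM_0$.
\item[(C)] A member $J$ of $\cM_2$ with a triangle $T$ that contains no cocircuit, where $J/T\in\cM_0$.
\end{itemize}
Lemma~\ref{ABC} shows that one of these occurs. In Section~\ref{confA}, a switch raises the rank of the cocircuit in a slack flaw until the Hypothesis fails. In Section~\ref{Bsec}, a switch turns (B) into (A). In Section~\ref{confC}, we show that the triangle in (C) lies in a bowtie whose two triangles are interchangeable, and we apply Lemma~\ref{link} to that bowtie.

We begin with two lemmas about flaws.

\begin{lemma}
\label{flaws}
Let $(J,D)$ be a flaw with guts $L$, and let $\Phi=E-\cl(D)$.
\begin{itemize}
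\item[(i)] The set $\Phi$ spans $E-D$, and $\Phi\cup L$ contains a copy of $N$.
\item[(ii)] If $D$ has rank two or is a quad, then $J/d\in\cM_0$ for all $d$ in $D$.
\item[(iii)] The flaw is slack if it has rank two; or if $L$ contains two points of $J$; or if $D$ is a triad $\{d_0,d_1,d_2\}$ such that $J/d_0\in\cM_0$ and $d_0+d_1$ is a point.
\end{itemize}
\end{lemma}

\begin{proof}
Take $d$ in $D$ with $J/d\in\cM_0$. By the projection rule, every point of $J/d$ lies in $\Phi\cup L$. As $J/d$ has no cocircuit inside $L$, it is spanned by $\Phi$. Thus (i) holds. Parts (ii) and (iii) follow from (i) and the projection rule.
\end{proof}

\begin{lemma}
\label{lift}
Let $(J,D)$ be a flaw of rank $t$. There is a member $J^+$ of $\cM_2$ in which $D$ is a cocircuit of rank $t+1$ and $E-\cl(D)$ spans $E-D$, and there is a point $c$ of $\cl_{J^+}(D)-D$, such that
\begin{itemize}
\item[(i)] $(J^+/c,D)$ is a flaw of rank $t$, which is slack if $(J,D)$ is slack; and
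\item[(ii)] if the guts of this flaw contains no point of $J^+/c$, then $J^+/c=J$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{flaws}(i), we can apply Lemma~\ref{link} with $A=D$. Then $J$ and $J^+/c$ agree on $\Phi$ and on the guts $L$, and their points in $L$ span the same subspace $L_0$. If $L_0=0$, then $J^+/c=J$ and the lemma holds.

Otherwise, $J^+/c$ has a point $x$ in $L$. If $t=2$, then $\Phi\cup x$ contains a copy of $N$. If $t=3$, then $D$ has a basis $\{d_0,d_1,d_2\}$ in $J^+/c$ with $d_1+d_2=x$, and all three non-zero vectors of $L$ are points of $J^+/c,d_0$. In both cases, $J^+/c\in\cM_1$. If $\dim L_0=2$, then the new flaw is slack by Lemma~\ref{flaws}(iii). If $\dim L_0=1$, then $J$ and $J^+/c$ have the same points outside $D$, so slackness is preserved.
\end{proof}

We call $(J^+,c)$ a {\it lift} of $(J,D)$. A point of $J^+/c$ {\it splits} if it is the image of two points of $J^+$; the sum of these two points is $c$.

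\begin{lemma}
\label{ABC}
One of configurations (A), (B), and (C) occurs.
\end{lemma}

\begin{proof}
First we show that

\begin{sublemma}
\label{exists}
there is a flaw.
\end{sublemma}

Take $M/K$ in $\cM_0$, where $K$ is a flat. As $0<r(K)<r(M)$ and $M$ has no violator, $\spn{K}\cap\spn{E-K}$ contains a non-zero vector $v$. Let $B$ be a basis of $K$, and take $b$ in $B$ with $v\notin\spn{B-b}$. Then $M/(B-b)\in\cM_1$. In this matroid, the point $b$ is spanned by $E-K$, so it is not a cocircuit on its own. Hence a short cocircuit has rank two or three, and \ref{exists} holds.

Assume that neither (A) nor (B) occurs. Then every flaw has rank three. Choose a flaw $(J,D)$, with $D$ a triad if possible, and let $(J^+,c)$ be a lift of it.

\begin{sublemma}
\label{istriad}
$D$ is a triad of $J^+/c$.
\end{sublemma}

Suppose that $D$ is a quad of $J^+/c$. By Lemma~\ref{flaws}(ii), if one of its points splits, then any other point can serve as $d_0$ in (B). Hence, in $J^+$, the cocircuit $D$ consists of four independent points with sum $c$. By Lemma~\ref{triad}(ii), $J^+$ has a triad $D'=\{c,d,f\}$ with $d\in D$ and $f\notin\cl(D)$. For each point $d'$ of $D-d$, we have $J^+/d',c\in\cM_0$, and $D'$ is a triad of $J^+/d'$. Thus some flaw has a triad as its cocircuit, so $D$ is a triad of $J$.

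It follows that $J^+/c\ne J$. By Lemma~\ref{lift}(ii), $\cl(D)-D$ contains a point $x$ of $J^+$ other than $c$. As $x$ is the sum of an even number of points of $D$, it is $d+d'$ or $c+d+d'$ for some $d'$ in $D-d$. Since $x\notin D'$, orthogonality gives $x=c+d+d'$. Then $c+d$ is a point of $J^+/d'$, so $(J^+/d',D')$ is slack by Lemma~\ref{flaws}(iii); a contradiction. Hence \ref{istriad} holds.

Let $d_0$ be a point of this triad with $J^+/c,d_0\in\cM_0$. As $D$ has rank four in $J^+$, some point of the triad splits. As (B) does not occur, this point is $d_0$. The two points over $d_0$ form, with $c$, a triangle $T$ such that $J^+/T\in\cM_0$. A cocircuit containing $c$ meets $E-\cl(D)$, and $T-c$ is a proper subset of $D$. Thus $T$ contains no cocircuit, and (C) occurs.
\end{proof}

\section{Configuration (A)}
\label{confA}

In this section, we combine a lift with a switch to improve a slack flaw.

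\begin{lemma}
\label{noA}
Configuration (A) does not occur.
\end{lemma}

\begin{proof}
Suppose otherwise. Take a slack flaw $(J,D)$ of maximum rank, let $(J^+,c)$ be a lift of it, and let $\Phi=E-\cl_{J^+}(D)$.

\begin{sublemma}
\label{rank3}
$(J,D)$ has rank three.
\end{sublemma}

Suppose that it has rank two. Then one of the two points of $D$ in $J^+/c$ splits. Thus the points of $D$ in $J^+$ are $d$, $d'$, $d_2$, and possibly $d_2+c$, where $d+d'=c$. Let $J'=J^+/d_2$. By Lemma~\ref{flaws}(ii), $J'/c\in\cM_0$, so $J'$ has a short cocircuit $D'$ containing $c$. By orthogonality and symmetry, $D'$ contains $d$ and an element $f$ of $\Phi$. Since $f\notin\cl_{J^+}(D)$, Lemma~\ref{switch} applies to $J'$ and $D'$. Hence $J'/f\in\cM_0$, and $(J^+/f,D)$ is a flaw of rank three.

Now $J'/f=(J^+/f)/d_2$. In this matroid, any element at $d_2+c$ is parallel to $c$, which is not in $D$. If $D'$ is a triad, then, by Lemma~\ref{switch}(i), there is an $N$-restriction that does not use $d$. If $D'$ is a quad, then its fourth point is outside $\cl_{J^+}(D)$ and is parallel to $d'$ in $J'/f$, so there is an $N$-restriction that does not use $d'$. In each case, $(J^+/f)/d_2$ has an $N$-restriction with at most one element in $D$. Therefore $(J^+/f,D)$ is slack. This contradicts the choice of $(J,D)$, so \ref{rank3} holds.

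As $(J^+/c,D)$ is slack, Lemma~\ref{triad}(ii) gives a triad $\{c,d,f\}$ of $J^+$ with $d\in D$ and $f\in\Phi$. Let $J''=J^+/f$. Then $D$ is a cocircuit of rank four in $J''$.

\begin{sublemma}
\label{kept}
In $J''$, there are distinct points $d_1$ and $d_2$ of $D$ such that the points outside $D$ together with $d_1+d_2$ contain a copy of $N$.
\end{sublemma}

Represent both $J^+/c$ and $J''$ in the span $W$ of the hyperplane complementary to the triad. They have the same points outside $D$, namely $c+f$ and the points of $J^+$ that are in $W$ but not in $D$. The set $D-d$ lies in $W$ and has rank three, so it contains a basis of $D$ in $J^+/c$. Hence the vector $p$ that makes $(J^+/c,D)$ slack is the sum of two points $d_1$ and $d_2$ of $D-d$. These are also points of $J''$, so \ref{kept} holds.

Thus $J''/d_1$ and $J''/d_2$ are in $\cM_0$, and $J''$ has a short cocircuit $D''$ containing $d_1$ and $d_2$. By \ref{kept}, $J''/d_1$ has an $N$-restriction whose ground set $X$ is contained in $(E-D)\cup d_2$. The set $D\btu D''$ is a non-empty cocycle of $J''/d_1$, so it meets the spanning set $X$ in a non-empty cocycle of this restriction. As $d_2\notin D\btu D''$, the last cocycle is contained in $D''$, so it has rank at most three. This contradicts the vertical $4$-connectivity of $N$.
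\end{proof}

\section{Configuration (B)}
\label{Bsec}

By Lemmas~\ref{flaws}(iii) and \ref{noA}, we now have the following.

\begin{lemma}
\label{quads}
Suppose that $J\in\cM_1$ and $J/c\in\cM_0$. If $c$ is in a triangle of $J$, then every short cocircuit of $J$ is a quad.
\end{lemma}

\begin{proof}
Such a cocircuit contains $c$ and a second point of the triangle. Unless it is a quad, it gives a slack flaw.
\end{proof}

\begin{lemma}
\label{noB}
Configuration (B) does not occur.
\end{lemma}

\begin{proof}
Suppose that it does, and let $J'=J/d_0$. Then $\{c,d,d'\}$ is a triangle of $J'$, so $J'$ has a quad containing $c$. By orthogonality and symmetry, this quad is $\{c,d,f,f'\}$, where $f$ and $f'$ are elements and $f\notin\cl_J(D)$. In $J$, the vector $f'$ is $d'+f$ or $d'+f+d_0$. Neither vector is in $\spn{D}$, so $f'\notin D$. By orthogonality with $D$, it follows that $f'=d'+f+d_0$.

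Let $J''=J/f$. By Lemma~\ref{switch}, $J''/d_0=J'/f\in\cM_0$. In $J''$, the cocircuit $D$ has rank four, and its span contains the triangles $\{c,d,d'\}$ and $\{d_0,d',f'\}$. By Lemma~\ref{quads}, $J''$ has a quad $Q$ containing $d_0$. Next we show that

\begin{sublemma}
\label{inside}
$Q\subseteq\spn{D}$ in $J''$.
\end{sublemma}

By orthogonality, $Q$ contains $d'$ or $f'$. If $d'\in Q$, then $Q$ also contains $c$ or $d$. If $f'\in Q$, then, as the points of $Q$ sum to zero, $Q$ contains a point of $D$ other than $d_0$. In each case, three points of $Q$ lie in $\spn{D}$. These span $Q$, so \ref{inside} holds.

Now $Q\btu D$ is a non-empty cocycle of $J''/d_0$. By \ref{inside}, it has rank at most three there; a contradiction.
\end{proof}

\section{Configuration (C)}
\label{confC}

Following \cite{coVII}, a {\it bowtie} consists of two disjoint triangles and a four-element cocircuit in their union. We first show that the triangle in (C) belongs to a very symmetric bowtie.

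\begin{lemma}
\label{twin}
Let $J$ and $T=\{t_1,t_2,t_3\}$ form configuration (C). Then $J$ has a triangle $U=\{u_1,u_2,u_3\}$ such that, for $A=T\cup U$,
\begin{itemize}
\item[(i)] $r(A)=4$ and $r(E-A)=n$, and $\cl(A)$ has no points other than those of $A$;
\item[(ii)] $D_i=A-\{t_i,u_i\}$ is a rank-$4$ cocircuit for each $i$; and
\item[(iii)] $J/U\in\cM_0$.
\end{itemize}
\end{lemma}

\begin{proof}
A short cocircuit of $J$ must meet $T$, since $J/T\in\cM_0$. It then contains exactly two points of $T$, say $t_2$ and $t_3$, and a point outside $T$. Hence it has rank two in $J/t_1$ and gives a slack flaw. Thus $J$ has no short cocircuit.

Let $(X,Y)$ be a violator of $J$, where $X$ spans $J/T$. By Lemma~\ref{basic}(iii), $r(X)=n$, so $r(Y)\le 4$. Let $W=\spn{X}$ and $L=W\cap\spn{Y}$. Then $W$ and $\spn{T}$ are complementary, so $T\subseteq Y$. Hence $\spn{Y}=\spn{T}\oplus L$ and $\dim L\le 2$.

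Let $P_i$ be the set of non-zero vectors $\ell$ of $L$ for which $t_i+\ell$ is a point, and let $P_0$ be the set of points in $L$. For $\{i,j,k\}=\{1,2,3\}$, the points outside $W+\spn{t_i}$ form a cocircuit $D_i$ of rank $2+\dim\spn{P_j\cup P_k}$. This cocircuit is not short, so $\dim L=2$ and $|P_j\cup P_k|\ge 2$. On the other hand, $(J/t_i,D_i)$ is a flaw with guts $L$, and the points of $J/t_i$ in $L$ are those of $P_0\cup P_i$. This flaw is not slack, so $|P_0\cup P_i|\le 1$.

It follows that $P_i=\{\ell_i\}$ for each $i$ in $\{1,2,3\}$, where $\ell_1$, $\ell_2$, and $\ell_3$ are distinct, and that $P_0$ is empty. Let $u_i=t_i+\ell_i$. Then $U$ is a triangle, and (i) and (ii) hold. Finally, when $J/T$ and $J/U$ are represented in $W$, the points of each are $\ell_1,\ell_2,\ell_3$ and the points of $J$ in $W$. Thus (iii) holds.
\end{proof}

The cocircuits in this bowtie exclude one special case at once.

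\begin{lemma}
\label{twist}
Suppose that $J\in\cM_2$ has a triangle $T=\{t_1,t_2,t_3\}$ with $J/T\in\cM_0$, and a rank-$4$ cocircuit $D=\{t_2,t_3,x,y\}$. Then $t_1+x+y$ is not a point of $J$.
\end{lemma}

\begin{proof}
Suppose that $z=t_1+x+y$ is a point. Then $\{t_1,x,y,z\}$ is a circuit that lies in $\spn{D}$ and meets $T$ only in $t_1$. Hence no cocircuit inside $T$ contains $t_1$. As $\{t_2,t_3\}$ is a proper subset of $D$, we see that $J$ and $T$ form configuration (C). Apply Lemma~\ref{twin}.

If $D=D_1$, then $z=t_1+u_1$, which is a seventh point of $\cl(A)$; a contradiction. Thus $D$ and $D_1$ are distinct short cocircuits of $J/t_1$. By Lemma~\ref{coext}(iii), $\spn{D}\cap\spn{D_1}=\spn{T}$ in $J$, so $U$ avoids $\spn{D}$. Then the cocircuit $D_3$ meets $\{t_1,x,y,z\}$ in just one point, which contradicts orthogonality.
\end{proof}

\begin{lemma}
\label{noC}
Configuration (C) does not occur.
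\end{lemma}

\begin{proof}
Suppose that it does, and use the notation of Lemma~\ref{twin}. The conclusions of that lemma, together with the fact that $J/T\in\cM_0$, are symmetric in $T$ and $U$. Let $\Phi=E-\cl_J(A)$. By Lemma~\ref{link}, there is a contraction $J^+$ of $M$ with a point $c$ in $\spn{A}\cap\spn{\Phi}$ such that $J^+/c=J$. In $J^+$, the set $A$ has rank five, and $W=\spn{\Phi}$ has dimension $n+1$.

\begin{sublemma}
\label{nosplit}
No point of $A$ splits.
\end{sublemma}

By symmetry, suppose that $u_2$ splits into $d$ and $d'$. Take elements $e$ and $d_0$ that lie at $t_1$ and $t_2$, respectively, in $J$. The cocircuit $D_1$ has rank three in $J/t_1$, so it has rank four in $J^+/e$, where the complement of its closure is $\Phi$. Moreover, $(J^+/e)/c,d_0=J/T$. Thus (B) occurs, and this contradiction proves \ref{nosplit}.

We keep the names $t_i$ and $u_i$ for the six points of $A$ in $J^+$. Each $t_i+u_i$ is in $W$. Each of $t_1+t_2+t_3$ and $u_1+u_2+u_3$ is $0$ or $c$. They are not both zero since $r(A)=5$, so we may assume that $u_1+u_2+u_3=c$.

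\begin{sublemma}
\label{intact}
$T$ is a triangle of $J^+$.
\end{sublemma}

Suppose that $t_1+t_2+t_3=c$. Then the six points of $A$ form a circuit. In $J^+/t_1$, the set $\{c,t_2,t_3\}$ is a triangle whose contraction gives $J/T$, and $\{t_2,t_3,u_2,u_3\}$ is a rank-$4$ cocircuit. As $c+u_2+u_3$ is the point $u_1$, this contradicts Lemma~\ref{twist}. Hence \ref{intact} holds.

Now $J^+/T\in\cM_1$, so it has a short cocircuit $D$ containing $c$. In $J^+/T$, the set $U\cup c$ is a circuit whose span avoids $\Phi$. By orthogonality, $D$ contains a point $f$ of $\Phi$, and one or three points of $U$. As $D$ is short, it contains just one point of $U$, say $u_1$. The space $W$ is complementary to $\spn{T}$, so distinct points of $\Phi$ in $J^+$ remain distinct in $J^+/T$. Therefore the points of $D$ in $J^+$ are $c$, $u_1$, $f$, and possibly one more point $f'$ of $\Phi$. In the last case, $f+f'+c+u_1\in\spn{T}$. Since $f+f'+c$ and $t_1+u_1$ are in $W$, this means that
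\begin{equation}
\label{eq2}
f+f'=c+t_1+u_1.
\end{equation}

We now switch from $T$ to $U$. Note that $J^+/u_2,u_3,c=J/U\in\cM_0$. If $D=\{c,u_1,f\}$, then $D$ has rank two in $J^+/u_2,u_3$, where $c$ and $u_1$ are parallel. This gives a slack flaw. Hence $D=\{c,u_1,f,f'\}$. The points $c$, $f$, and $f'$ are independent in $W$, and $u_1$ and $u_2$ are independent modulo $W$. Thus $D$ is a rank-$4$ cocircuit of $J^+/u_2$. In this matroid, $\{u_3,c,u_1\}$ is a triangle whose contraction gives $J/U$. By \eqref{eq2}, $u_3+f+f'=t_1+u_2$ in $J^+$, so $u_3+f+f'$ is the point $t_1$ of $J^+/u_2$. This contradicts Lemma~\ref{twist}.
\end{proof}

\section{The proof of the main theorem}
\label{pomt}

We can now combine the last four sections, and then deduce the corollaries.

\begin{proof}[Proof of Theorem~\ref{main}]
If $r(N)=r(M)$, then $M$ has a proper spanning $N$-restriction, and (i) holds by Lemma~\ref{basic}(ii). Suppose that $r(N)<r(M)$. Among the simple \vfc\ minors of $M$ that have an $N$-minor and have rank less than $r(M)$, choose one, $N_1$, of maximum rank.

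By Lemmas~\ref{ABC}, \ref{noA}, \ref{noB}, and \ref{noC}, the Hypothesis fails for $M$ and $N_1$. Thus $M$ has a \vfc\ minor that has an $N_1$-minor and has rank $r(N_1)+1$ or $r(N_1)+2$. By the choice of $N_1$, this rank is $r(M)$. Hence $N_1$ is a spanning restriction of $M/C$ for some independent set $C$ with one or two elements, and $M/C$ is \vfc.

If $|C|=1$, then (ii) holds, so let $C=\{e,f\}$. By the choice of $N_1$, the matroid $M/e$ is not \vfc. By Lemma~\ref{coext}, it has a short cocircuit $D_f$ containing $f$. This is a cocircuit of $M$ that is not short in $M$. Therefore it has rank four, and $e\in\cl(D_f)-D_f$. Interchanging $e$ and $f$ gives $D_e$, so (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
By Whitney's theorem \cite[Section~5.3]{oxley}, a $3$-connected simple graph is determined by its cycle matroid, so we may apply Theorem~\ref{main} to $M(G)$ and $M(H)$. Suppose that (i) of the corollary fails. Then there are edges $e$ and $f$ such that $G/e,f$ is $4$-connected with an $H$-minor, but neither $G/e$ nor $G/f$ is $4$-connected.

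A cut of $G/e$ with at most three vertices is destroyed by contracting $f$, so one of its sides is a single end $w$ of $f$. If $w$ were the vertex formed by contracting $e$, then the two ends of $e$ would together have at most three other neighbours in $G$, which is impossible. Hence $w$ has degree four in $G$ and is adjacent to both ends of $e$. Likewise, an end $u$ of $e$ has degree four and is adjacent to both ends of $f$. Thus (ii) holds if $e$ and $f$ are adjacent, and (iii) holds otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
We may assume that (i) of Theorem~\ref{main} fails. Suppose that (ii) holds, and let $\{e,x,y\}$ be a triangle. Then $M\ba x/e$ has the same simplification as $M/e$. Hence $M\ba x$ has an $N$-minor and so is not \vfc. By Lemma~\ref{coext}, it has a cocircuit that contains $e$ and has at most four elements. This cocircuit contains a second element of every other triangle through $e$. Thus $e$ is in at most four triangles, and the simplification of $M/e$ has at least $|E(M)|-5$ elements.

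Suppose that (iii) holds. Two elements that are parallel in $M/e,f$ have sum $e$, $f$, or $e+f$ in $M$, so one of them is in $D_e\cup D_f$. Each of $D_e$ and $D_f$ has rank two in $M/e,f$. Hence at most six parallel classes are non-trivial, and each has at most four elements. As $|\cl(\{e,f\})|\le 3$, the simplification of $M/e,f$ has at least $|E(M)|-21$ elements.
\end{proof}

\section{Other fields}
\label{other}

Over a larger field, a cocircuit can contain a whole triangle, so the argument behind Lemma~\ref{switch} is not available. In this section, we use such cocircuits to build a ring of triangles in which each contraction forces the next.

\begin{proof}[Proof of Theorem~\ref{fields}]
Let $V$ be a vector space over $GF(q)$ with basis $g_1,\dots,g_m,c_1,\dots,c_m$, where subscripts are read modulo $m$. Fix $\alpha$ in $GF(q)-\{0,1\}$. Let $W=\spn{g_1,\dots,g_m}$, and let
\[a_i=g_i+c_{i+1},\qquad V_i=\spn{a_i,c_i},\qquad T_i=\{c_i,\ a_i+c_i,\ a_i+\alpha c_i\}.\]
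Then $V=V_1\oplus\dots\oplus V_m$. Let $P$ contain one non-zero vector from each one-dimensional subspace of $W$ other than $\spn{g_1},\dots,\spn{g_m}$. Let $M$ be the matroid on $P\cup T_1\cup\dots\cup T_m$, and let $N=PG(m-1,q)$. Then $M/c_1,\dots,c_m$ simplifies to $N$.

\begin{sublemma}
\label{exconn}
$M$ is \vfc.
\end{sublemma}

Let $(X,Y)$ be a partition of $E(M)$ into non-spanning sets. Two hyperplanes of $N$ miss at least $(q-1)q^{m-2}$ points, and this number exceeds $m$. Hence $P$ is not covered by two proper subspaces of $W$, so we may assume that $W\subseteq\spn{X}$.

The functionals that vanish on $X$ form a space of dimension $k=2m-r(X)\ge 1$. Let $S$ be the set of indices $i$ for which one of them is non-zero on $c_i$. Then $|S|\ge k$. If $i\in S$, then at least two elements of $T_i$ are in $Y$. The same is true if $i\notin S$ and $i+1\in S$. As $Y$ is non-spanning, $S$ is a proper subset of the indices, so $r(Y)\ge 2|S|+2$. Therefore $r(X)+r(Y)-2m\ge k+2\ge 3$, and \ref{exconn} holds.

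\begin{sublemma}
\label{unique}
If $C$ is an independent set with $m$ elements and $M/C$ has an $N$-restriction, then $C=\{c_1,\dots,c_m\}$.
\end{sublemma}

Let $K=\spn{C}$. If $K\cap W\ne 0$, then $P$ lies in a hyperplane of $M/C$, and the other $3m$ elements cannot supply the $q^{m-1}$ points off this hyperplane. Thus $V=W\oplus K$ and $C\subseteq T_1\cup\dots\cup T_m$. Let $\pi$ be the projection onto $W$ with kernel $K$. Then $K\cap V_i$ is spanned by $C\cap T_i$, and $W=\pi(V_1)\oplus\dots\oplus\pi(V_m)$. Since $a_i$ is not a multiple of an element of $T_i$, we have $\pi(a_i)=0$ only if $V_i\subseteq K$.

As $\pi$ fixes $P$, each $g_i$ is a multiple of the image of an element of some $T_j$, so $g_i$ lies in a single summand. But $g_i=\pi(a_i)-\pi(c_{i+1})$, so exactly one of these two terms is zero. Suppose that $\pi(a_i)=0$. Then $\pi(c_{i+1})=-g_i$. Hence $V_{i+1}\not\subseteq K$, so $\pi(a_{i+1})$ is non-zero and therefore equals $g_{i+1}$. It follows that $\pi$ is injective on $V_{i+1}$. Thus $g_{i+1}$ lies in the summand $\pi(V_{i+1})$ but is not a multiple of the image of an element of $T_{i+1}$; a contradiction. We deduce that $K=\spn{c_1,\dots,c_m}$. The only elements of $M$ in this subspace are the $c_i$, so \ref{unique} holds.

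Now let $M'$ be a minor of $M$ that has an $N$-minor, where $m<r(M')<2m$. By \ref{unique}, $M'$ is a spanning restriction of $M/C'$ for some non-empty proper subset $C'$ of $\{c_1,\dots,c_m\}$. Choose $i$ with $c_i\in C'$ and $c_{i+1}\notin C'$. The elements with non-zero $c_{i+1}$-coordinate are those of $(T_i-c_i)\cup T_{i+1}$. This set contains a cocircuit of $M/C'$ and has rank at most three there. By Lemma~\ref{basic}, neither $M/C'$ nor $M'$ is \vfc.
\end{proof}

\end{document}
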